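\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb C}
\newcommand\Pee{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\I{\mathcal I}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newenvironment{Proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newenvironment{Remark}{\medskip\noindent\textbf{Remark}.}{\medskip}

\title{An obstructed syzygy bundle on a Calabi-Yau 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Thomas found a stable rank 2 bundle on a Calabi-Yau 3-fold, with $c_1=0$
and $c_2$ indivisible, which is an isolated nonreduced point of its moduli
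space. We give a simpler proof of his theorem. The bundle turns out to be
the sheaf of relations between three monomials, and deforming it amounts
to factorising a plane cubic.
\end{abstract}

\section{Introduction}

Calabi-Yau manifolds have unobstructed deformations, and so do their
smooth compact special Lagrangians. Since special Lagrangians are expected
to be mirror to stable bundles, one might hope for the same of stable
bundles, at least when the degree is zero and the Chern class indivisible.
Thomas [Th] showed by an example that this fails.

Let $X\subset P=\Pee^2\times\Pee^2$ be any of the smooth $(3,3)$ divisors
used in [Th] or, more generally, any smooth divisor satisfying (\ref{F})
and (\ref{indep}) below. Write $\omega_1,\omega_2$ for the two hyperplane
classes. The Lefschetz theorem says that they form a basis of
$H^2(X,\mathbb Z)$ and that every line bundle on $X$ is some $\OO(k,l)$.
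We have $\omega_i^3=0$ and $\omega_1^2\omega_2=\omega_1\omega_2^2=3$, so
$\omega_1\omega_2=\omega_1^2+\omega_2^2$ in
$H^4(X,\mathbb Z)\cong\mathbb Z^2$.

\begin{Theorem}[Thomas] \label{thm}
The 3-fold $X$ carries a vector bundle $A$ of rank 2 with the following
properties.
\begin{itemize}
\item Its Chern classes are $c_1=0$ and the indivisible class
$c_2=\omega_1^2+\frac43\omega_2^2$.
\item It is slope-stable, hence Gieseker-stable, for
$N\omega_1+\omega_2$ whenever $N>1$.
\item $H^1(\End A)\cong\C^2$, and no nonzero first order deformation of
$A$ extends to second order.
\end{itemize}
The component of the moduli space containing $A$ is
$\Spec\C[\epsilon,\eta]/(\epsilon^2,\eta^2)$.
\end{Theorem}

Thomas obtains $A$ by applying the Serre construction to a line
$C\subset X$. He finds the obstructions from the normal bundles of $C$ and
of its first order deformations, and transfers them to $A$ by a second
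Serre construction over the dual numbers. His later addendum computes the
Hilbert scheme at $C$ and, following Toda, compares the two deformation
problems by a spherical twist. Zhang [Zh] has recently extended the Serre
correspondence for this example to deformations in which $X$ also moves.
Other obstructed bundles on Calabi-Yau 3-folds appear in [Zh] (simple
bundles) and [Wa] (a polystable tangent bundle), but those results do not
give Theorem \ref{thm}.

Our strategy is to write the bundle down. In coordinates $[x:y:z]$,
$[u:v:w]$ on $P$ it is
$$
A=\ker\Big(\OO_X(1,0)^{\oplus2}\oplus\OO_X(-1,1)
\xrightarrow{\ (u,\,v,\,xy)\ }\OO_X(1,1)\Big).
$$
Sections of twists of $A$ are now relations between $u$, $v$ and $xy$, and
stability follows by looking at their degrees. Deformations of $A$ come
from perturbing the three monomials, that is, from moving the conic which
they define. The proof needs no Serre construction, Serre duality, normal
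bundles or derived categories, and one calculation gives the tangent space,
the obstructions and the scheme structure for all our $X$ at once.

\medskip\noindent\textbf{Attributions.}
The 3-fold is Thomas's, and so is the bundle (see the final Remark). The
idea of restricting the equation of $X$ to nearby lines, used in Lemma
\ref{conics}, is from his addendum. Our conic is residual to his line, and
trading an extension for a resolution of the residual curve is a standard
move in liaison [PS]; compare [Be] for lines and conics on a cubic 3-fold.
Recovering a deformation in codimension 2 from minors is the Hilbert-Burch
method of Schaps [Sc] and Ellingsrud [El]. Fantechi and Mir\'o-Roig [FM]
prove results like Lemma \ref{same} for kernels of surjective evaluation
maps. What this note adds is the above presentation of Thomas's bundle and
the proof that results from it.

\section{An obstructed conic}

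Let $S=\C[x,y,z;u,v,w]$, with its bigrading. The $(3,3)$ forms vanishing
on the plane cubic $f=\{u=v=x^2y=0\}$ are
\begin{equation} \label{F}
F=\lambda x^2yw^3+uG+vH,\qquad \lambda\in\C,\quad G,H\in S_{3,2}.
\end{equation}
Setting $x=u=v=0$ and $w=1$ in $G,H$ gives binary cubics $g,h$ in $y,z$.
We ask that
\begin{equation} \label{indep}
\lambda y\ell^2,\ g,\ h\ \text{ be linearly independent for every }
\ell=ay+bz\ne0.
\end{equation}
This is an open condition on $F$, because $[\ell]$ ranges over $\Pee^1$.
It holds for
$$
F_0=x^2yw^3+z^3uw^2+\big(z^2y+(x+y)^3\big)vw^2,
$$
since here $g=z^3$ and $h=y(y^2+z^2)$, and $y^2+z^2$ is not a square. The
3-folds of [Th] are the smooth divisors (\ref{F}) with $F$ sufficiently
close to $F_0$, so they satisfy (\ref{indep}). As in [Th], they exist by
Bertini's theorem: the base locus of (\ref{F}) is $f$, and along $f$ the
derivatives $\partial_uF_0=z^3$ and $\partial_vF_0=z^2y+(x+y)^3$ have no
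common zero.

Fix any smooth $X=\{F=0\}$ satisfying (\ref{F}) and (\ref{indep}), and
scale $F$ so that $\lambda=1$. It contains the conic
$$
Q=\{u=v=xy=0\}.
$$

Throughout, $(R,\m)$ is an Artin local $\C$-algebra with residue field
$\C$, and a subscript $R$ denotes base change to $R$. By an
\emph{$R$-conic} we mean a subscheme
$$
Q'=\{u-\mu w=v-\nu w=q=0\}\subset P_R,
$$
where $\mu,\nu\in\m$ and $q\in R[x,y,z]$ is a quadratic form reducing to
$xy$. This is a relative Cartier divisor in $\Pee^2_R$, so it is flat over
$R$. It determines $\mu$ and $\nu$, and determines $q$ up to a factor in
$1+\m$. Let $D(R)$ be the set of $R$-conics which lie in $X_R$.

\begin{Lemma} \label{conics}
The functor $D$ is represented by $\C[\epsilon,\eta]/(\epsilon^2,\eta^2)$.
\end{Lemma}

\begin{Proof}
We have $Q'\subset X_R$ exactly when $q$ divides the cubic
$F(x,y,z;\mu,\nu,1)$. The other factor reduces to $x$, so a unique
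rescaling of $q$ makes it $x-\ell$, where $\ell=ay+bz$ and $a,b\in\m$.
Conversely such a linear factor determines $q$. So $D(R)$ is the set of
solutions $(a,b,\mu,\nu)\in\m^{\oplus4}$ of
$$
0=F(\ell,y,z;\mu,\nu,1)=y\ell^2+\mu g+\nu h+\cdots,
$$
where the omitted terms have coefficients in the product ideal
$(\mu,\nu)(a,b,\mu,\nu)$.

Expand this in a basis $g,h,e_1,e_2$ of the binary cubics, and put
$\n=(a,b)\subset\C[[a,b]]$. By the implicit function theorem, the first two
equations express $\mu,\nu$ as elements of $\n^2$. Modulo $\n^3$, the other
two are then the coefficients $\kappa_1,\kappa_2$ of $e_1,e_2$ in
$y\ell^2$.

By (\ref{indep}) the quadratic forms $\kappa_i(a,b)$ have no common zero on
$\Pee^1$, so they define a double cover $\Pee^1\to\Pee^1$. Its two ramified
fibres give independent linear forms $\epsilon,\eta$ in $a,b$ with
$\langle\kappa_1,\kappa_2\rangle=\langle\epsilon^2,\eta^2\rangle$. The
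ideal $J=(\epsilon^2,\eta^2)$ satisfies $\n J=\n^3$. Hence the two
remaining equations lie in $J$ and span $J/\n J$, so they generate $J$ by
Nakayama's lemma.
\end{Proof}

\section{From the conic to a bundle}

On $X$ put $V=\OO(1,0)^{\oplus2}\oplus\OO(-1,1)$ and $\phi=(u,v,xy)$, and
define $A$ by the exact sequence
\begin{equation} \label{syz}
0\to A\xrightarrow{\ j\ }V\xrightarrow{\ \phi\ }\OO(1,1)\to\OO_Q(1,1)\to0.
\end{equation}
As $Q$ is a reduced curve in a smooth 3-fold, $\OO_Q$ has depth 1 at its
closed points, and so projective dimension 2 by the Auslander-Buchsbaum
formula. Thus $A$ is locally free, of rank 2.

Notice that $\Lambda^3V=\OO(1,1)$. Away from $Q$, taking determinants in
(\ref{syz}) therefore gives a trivialisation $\sigma$ of $\Lambda^2A$ with
\begin{equation} \label{minors}
\phi(e)=e\wedge(\Lambda^2j)(\sigma)\qquad\text{for }e\in V.
\end{equation}
By Hartogs' theorem the trivialisation and the identity extend over $Q$.
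So $c_1(A)=0$ and $A^*\cong A$, and $Q$ is the zero scheme of $\Lambda^2j$.

The class of $Q$ is $\frac23\omega_2^2$, so (\ref{syz}) gives
$$
-c_2(A)=\mathrm{ch}_2(A)=\omega_1^2+\tfrac12(\omega_2-\omega_1)^2
-\tfrac12(\omega_1+\omega_2)^2+\tfrac23\omega_2^2
=-\omega_1^2-\tfrac43\omega_2^2.
$$
Since $c_2(A)\,\omega_1=4$ and $c_2(A)\,\omega_2=3$, this class is
indivisible.

By the K\"unneth formula, $\OO_P(m,n)$ never has $H^1$, and has no $H^2$
when $m,n<0$. The sequence
$0\to\OO_P(m-3,n-3)\to\OO_P(m,n)\to\OO_X(m,n)\to0$ then shows that
\begin{equation} \label{coh}
H^0(\OO_X(m,n))=(S/F)_{m,n}\ \text{ for all }m,n,\qquad
H^1(\OO_X(m,n))=0\ \text{ for }m,n\le2.
\end{equation}

\begin{Lemma} \label{hom}
$H^1(A^*\otimes V)=0$, and every map $A\to V$ has the form $\alpha j$ for
an endomorphism $\alpha$ of $V$.
\end{Lemma}

\begin{Proof}
We have $A^*\otimes V\cong A(1,0)^{\oplus2}\oplus A(-1,1)$. For
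$(k,l)=(1,0)$ or $(-1,1)$, consider
$$
0\to A(k,l)\to V(k,l)\to\I_Q(k+1,l+1)\to0.
$$
By (\ref{coh}) the middle term has no $H^1$. The last map is onto on
sections, because a form vanishing on $Q$ lies in $(u,v,xy)$. Hence
$H^1(A(k,l))=0$.

The sections of $A(1,0)$ and $A(-1,1)$ are the relations between $u,v,xy$
in bidegrees $(2,1)$ and $(0,2)$, where $F$ plays no part. They have bases
$$
(xy,0,-u),\ \ (0,xy,-v)\qquad\text{and}\qquad(v,-u,0)
$$
respectively, so $\dim\Hom(A,V)=2\cdot2+1=5$. The space
$\Hom(V,V)=\mathrm{Mat}_2(\C)\times\C$ also has dimension 5, and only its
zero element kills both of the first two relations. So
$\alpha\mapsto\alpha j$ is an isomorphism.
\end{Proof}

\section{Obstructions and stability}

Let $\Def_A(R)$ be the set of isomorphism classes of vector bundles $A'$ on
$X_R$ equipped with an identification $A'|_X=A$. We use two standard facts
about vector bundles on $X_R$.
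\begin{itemize}
\item[(a)] If $H^1(W|_X)=0$, then $H^0(W)\otimes_R\C\to H^0(W|_X)$ is an
isomorphism [Ha, III.12.11].
\item[(b)] If a complex $0\to W_2\to W_1\to W_0$ is exact on restriction to
$X$, then it is exact and the cokernel of $W_1\to W_0$ is flat over $R$
[St, Tag 00MI].
\end{itemize}

\begin{Lemma} \label{same}
Sending an $R$-conic to the kernel of
$$
\phi'=(u-\mu w,\ v-\nu w,\ q)\colon\ V_R\to\OO_{X_R}(1,1)
$$
defines an isomorphism of functors $D\cong\Def_A$.
\end{Lemma}

\begin{Proof}
For $Q'\in D(R)$ the cokernel $\OO_{Q'}(1,1)$ of $\phi'$ is flat over $R$.
So $A'=\ker\phi'$ is flat and commutes with base change, and is therefore a
deformation of $A$. Rescaling $q$ does not change its class. Hartogs'
theorem holds for $\OO_X\otimes R$, so the proof of (\ref{minors}) shows
that $Q'$ is the zero scheme of $\Lambda^2j'$, where $j'\colon A'\to V_R$
is the inclusion.

\emph{Injectivity.} Suppose $Q''$ gives the same deformation $A'$, with
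inclusion $j''\colon A'\to V_R$. By (a) and Lemma \ref{hom}, the map
$$
\Hom(V_R,V_R)\to\Hom(A',V_R),\qquad\alpha\mapsto\alpha j',
$$
is onto modulo $\m$, and hence onto. So $j''=\alpha j'$ for some $\alpha$,
and $\Lambda^2j''$ vanishes on $Q'$. Thus $Q'\subset Q''$, and by symmetry
they are equal.

\emph{Surjectivity.} Let $A'$ be any deformation of $A$. Since
$H^1(A^*\otimes V)=0=H^1(\OO_X)$, we can use (a) to lift $j$ to
$j'\colon A'\to V_R$ and $\sigma$ to $\sigma'\in H^0(\Lambda^2A')$. Define
$$
\phi'(e)=e\wedge(\Lambda^2j')(\sigma').
$$
This lifts $\phi$ by (\ref{minors}), and $\phi'j'=0$ because
$\Lambda^3A'=0$. By (b), $A'=\ker\phi'$ and the zero scheme $Z\subset X_R$
of $\phi'$ is flat over $R$.

By (\ref{coh}) the components of $\phi'$ are forms over $R$ lifting
$u,v,xy$. After an automorphism of $V_R$ which is the identity modulo $\m$,
they are the equations $u-\mu w,\ v-\nu w,\ q$ of an $R$-conic $Q'$, and
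$Z=Q'\cap X_R$. The surjection $\OO_{Q'}\to\OO_Z$ is an isomorphism modulo
$\m$ and its target is flat. So its kernel $K$ satisfies $K=\m K$, and is
zero. Hence $Q'=Z\subset X_R$, and $A'$ comes from $Q'\in D(R)$.
\end{Proof}

By Lemmas \ref{conics} and \ref{same},
\begin{equation} \label{def}
\Def_A(R)\cong\{(\epsilon,\eta)\in\m\times\m:\ \epsilon^2=\eta^2=0\}.
\end{equation}
Taking $R=\C[t]/(t^2)$ gives $H^1(\End A)\cong\C^2$. For $R=\C[t]/(t^3)$
the equations force $\epsilon,\eta\in(t^2)$, so only the zero first order
deformation extends to second order.

We turn to stability. The double dual of a rank 1 subsheaf of $A$ is a line
bundle $\OO(-k,-l)\subset A$ of the same degree, so we must show that
$$
d=(k\omega_1+l\omega_2)(N\omega_1+\omega_2)^2=3k(2N+1)+3l(N^2+2N)
$$
is positive whenever $A(k,l)$ has a nonzero section. Such a section is a
relation
$$
r_1u+r_2v+r_3xy=0
$$
in the domain $S/F$, with $r_1,r_2$ of bidegree $(k+1,l)$ and $r_3$ of
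bidegree $(k-1,l+1)$. One of $r_1,r_2$ is nonzero, so $k\ge-1$ and $l\ge0$.
If $l\ge1$ then $d\ge3(N^2-1)>0$. If $l=0$ the relation is linear in
$u,v,w$, so it holds in $S$. There $r_1u+r_2v\ne0$, since $r_1,r_2$ involve
only $x,y,z$. Hence $r_3\ne0$, so $k\ge1$ and again $d>0$.

Finally, the completed local ring of the moduli space at a stable sheaf
prorepresents its deformation functor [HL, Theorem 4.5.1]. By (\ref{def})
this ring is $\C[\epsilon,\eta]/(\epsilon^2,\eta^2)$. It is Artinian, so
its spectrum is the whole component containing $A$. This proves Theorem
\ref{thm}.

\begin{Remark}
Although the proof does not use it, $A$ is the bundle constructed in [Th].
Let $C=\{u=v=x=0\}$. Since $\OO_X/(u,v)=\OO_{\Pee^2}/(x^2y)$, a local
function $r$ has $r\,xy\in(u,v)$ exactly when $r\in\I_C$. Projecting $A$ to
the last summand of $V$ therefore gives
$$
0\to\OO(1,-1)\xrightarrow{\ (v,-u,0)\ }A\to\I_C(-1,1)\to0.
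$$
Thomas's bundle is a nonsplit extension of the same two sheaves. As
$\OO_X(-2,2)$ has no cohomology, the space of extensions is dual to
$H^2(\I_C(-2,2))\cong H^1(\OO_{\Pee^1}(-2))=\C$, so the two bundles are
isomorphic.
\end{Remark}

\end{document}
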